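\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PATH}{\operatorname{PATH}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Cutsets and isoperimetry of random walk paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be nondecreasing with $f(n)=o(n)$. We show that the path of a
simple random walk on a transient bounded degree graph can almost surely
satisfy the rooted $f$-isoperimetric inequality if and only if
$\sum_n f(n)^{-2}=\infty$. This is a sharp form of the theorem of
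Benjamini, Gurel-Gurevich and Schramm that the path can have only
finitely many cutpoints, and it answers, for all sublinear profiles, a
question from their paper [\textit{Ann.\ Probab.} \textbf{39} (2011)
1122--1136].

We also show that the Green function criterion of Halberstam and
Hutchcroft for infinitely many cut-times is sharp for cutpoints on
bounded degree graphs: at every decay rate that it does not cover, the
path can have rooted isoperimetric dimension two. In contrast, the path
on a transient bounded degree graph satisfies no nontrivial unrooted
isoperimetric inequality.
\end{abstract}

\section{Introduction}

This paper is about how well connected the path of a transient random
walk can be. Let $G$ be an infinite connected simple graph of bounded
degree, and let $(X_t)_{t\ge0}$ be the simple random walk on $G$ started
at a vertex $o$. The vertices and edges that the walk uses form a graph,
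its \textit{path}, which we denote by $\PATH$ and root at $o$. A
\textit{cutpoint} of the path is a vertex whose deletion leaves $o$ in a
finite component.

A \textit{rooted set} in a rooted graph is a finite set of vertices that
contains the root and spans a connected subgraph. We write $\partial S$
for the set of edges with exactly one endpoint in $S$. Given a
nondecreasing function $f\colon\{1,2,\ldots\}\to(0,\infty)$, the graph
satisfies the \textit{rooted} (or anchored) \textit{$f$-isoperimetric
inequality} if there is $c>0$ such that $|\partial S|\ge cf(|S|)$ for all
rooted sets $S$. For subsets of $\PATH$, connectivity and boundary always
refer to the edges of $\PATH$. A cutpoint cuts off a rooted set whose
boundary has bounded size. Hence the inequality, for any unbounded $f$,
implies that there are only finitely many cutpoints.

Benjamini, Gurel-Gurevich and Lyons \cite{BGL} proved that $\PATH$ is
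almost surely a recurrent graph. Thomassen \cite{T} proved that a bounded
degree graph which satisfies the rooted $f$-isoperimetric inequality with
$\sum_n f(n)^{-2}<\infty$ is transient. Together these results limit the
isoperimetry of the path. In the opposite direction, James, Lyons and
Peres \cite{JLP} found a transient birth and death chain with finitely
many \textit{cut-times}, that is, times at which the past and the future
of the trajectory are disjoint. Building on this, Benjamini,
Gurel-Gurevich and Schramm \cite{BGS} constructed a transient bounded
degree graph on which $\PATH$ has finitely many cutpoints. They remarked
that their argument can be made to give some lower bound on the rooted
isoperimetric profile. They also asked whether every profile that does
not force transience is attained by some path, or whether paths obey a
further upper bound.

The closest later results that we know of appear in Benjamini and Hermon
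\cite{BH}, where they are credited to Kozma. For each $s$ there is a
transient birth and death chain which, with positive probability, crosses
its $i$th edge at least of order $i\log i\cdots\log^{(s)}i$ times for all
large $i$, where $\log^{(s)}$ is the iterated logarithm. There is also a
transient nearest neighbor chain on $\ZZ^2$ which crosses every edge with
positive probability. These chains are not simple random walks on bounded
degree graphs.

We show that, among sublinear profiles, Thomassen's condition is the only
obstruction.

\begin{theorem}\label{main}
Let $f\colon\{1,2,\ldots\}\to(0,\infty)$ be nondecreasing, with
$f(n)=o(n)$. If
\begin{equation}\label{e.div}
\sum_{n=1}^\infty\frac1{f(n)^2}=\infty,
\end{equation}
then there is a transient graph $G$, with degrees bounded by an absolute
constant, on which $\PATH$ almost surely satisfies the rooted
$f$-isoperimetric inequality. In fact, almost surely,
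\[
|\partial S|/f(|S|)\to\infty\qquad
\mbox{as $|S|\to\infty$ over the rooted sets $S$ of $\PATH$.}
\]
If \eqref{e.div} fails, then on every bounded degree graph $\PATH$ almost
surely violates the inequality.
\end{theorem}

The last assertion is the combination of \cite{BGL} and \cite{T} described
above. The rest is proved in Section~\ref{s.main}. For example, one may
take $f(n)=\sqrt{n\log n\log\log n}$ for large $n$, so the path of a
transient walk can have better rooted isoperimetry than $\ZZ^2$. Bounded
degree already forces $f(n)=O(n)$. The slightly stronger assumption
$f(n)=o(n)$ follows from \eqref{e.div} whenever $f(n)/n$ has a limit, for
instance when $f$ is concave or subadditive.

One may also ask how strongly transient such an example can be. Let
$\Gr(x,y)$ be the expected number of visits to $y$ by the walk started at
$x$. In the example of \cite{BGS}, $\Gr(X_n,o)$ decays no faster than a
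negative power of $\log n$. For a decreasing bijection
$\Phi\colon[0,\infty)\to(0,1]$, put
\[
\mathcal I(\Phi)=\int_0^1\frac{ds}{s\,(1\vee\log\Phi^{-1}(s))}.
\]
Halberstam and Hutchcroft \cite{HH} proved that if
$\mathcal I(\Phi)=\infty$ and $\Gr(X_n,o)=O(\Phi(n))$ almost surely, then
there are almost surely infinitely many cut-times, and hence infinitely
many cutpoints. Their theorem covers general Markov chains. Using
\cite{CFR}, they showed that for sufficiently regular $\Phi$ it is sharp
for the cut-times of birth and death chains. The path of such a chain is
a ray, so it still has infinitely many cutpoints. We prove in
Section~\ref{s.green} that the criterion is sharp for simple random walks,
in a much stronger sense.

\begin{theorem}\label{green}
Let $\Phi\colon[0,\infty)\to(0,1]$ be a decreasing bijection with
$\mathcal I(\Phi)<\infty$. There is a transient bounded degree graph on
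which, almost surely, $\Gr(X_n,o)/\Phi(n)\to0$ and $\PATH$ satisfies the
rooted $n^\alpha$-isoperimetric inequality for every $\alpha\in(0,1/2)$.
\end{theorem}

This applies, for example, when $\Phi(n)=n^{-1/(\log\log n)^2}$ for large
$n$. By Theorem~\ref{main}, the number $1/2$ cannot be replaced by a
larger one.

Finally, we show in Section~\ref{s.pendant} that the restriction to rooted
sets cannot be removed from either theorem.

\begin{theorem}\label{pendant}
Let $G$ be any transient bounded degree graph. Almost surely, for every
$r\ge1$, $\PATH$ contains infinitely many connected sets $S$ with $|S|=r$
and $|\partial S|=1$.
\end{theorem}

\section{Open questions}

Besides the isoperimetric question, \cite{BGS} asks about cutpoints of
walks with positive speed and of walks on transitive graphs. Both cases
are covered by \cite{HH}. What remains of the isoperimetric question
concerns irregular profiles, which satisfy \eqref{e.div} although they are
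of linear size along a subsequence. Our proof does not treat these.
\begin{itemize}
\item Does Theorem~\ref{main} remain true with $f(n)=O(n)$, if one asks
only for the rooted $f$-isoperimetric inequality?
\end{itemize}

Our graphs are built from expanders, and we do not know how much of this
is necessary. We also do not know the precise relation between the two
quantities in Theorem~\ref{green}.
\begin{itemize}
\item Is there a transient subgraph of $\ZZ^3$ on which the path satisfies
the rooted $\sqrt n$-isoperimetric inequality?
\item How fast can $\Gr(X_n,o)$ decay if the path satisfies the rooted
$\sqrt n$-isoperimetric inequality?
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{s.main}

As in \cite{BGS}, we start from a graph $H$ made of layers of expanders,
and the layer occupied by the walk will be a birth and death chain. We do
not run the simple random walk on $H$ itself. We replace the vertices of
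$H$ by clouds and its edges by long tubes, and this has two effects.
First, the tubes act as edges of growing conductance, so the induced walk
on $H$ can be transient and still cross most edges. Second, the separate
visits to a cloud are very likely to meet one another. The path then
resembles a highly supercritical percolation on $H$, whose cutsets can be
controlled by counting. The only loss is a factor depending on the size of
the tubes, and that size may grow as slowly as we like.

We write $\asymp$ for equality up to positive constant factors. These
constants, and those called $C$, may depend on the graph being
constructed.

\subsection{Construction}

The parameters are integer sequences $(w_j)_{j\ge0}$ and $(k_j)_{j\ge0}$
with
\[
w_0=k_0=1,\qquad w_{j+1}\in\{w_j,2w_j\},\qquad k_{j+1}\in\{k_j,k_j+1\},
\]
together with integers $0=j_1<j_2<\cdots$. We call $j$ a \textit{level},
and say that it belongs to \textit{stage} $u$ if $j_u\le j<j_{u+1}$. Put
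$W_j=w_0+\cdots+w_j$. The parameters are \textit{admissible} if
\begin{equation}\label{e.adm}
\sum_{j_u\le j<j_{u+1}}\frac1{2^{k_j}w_j}\asymp2^{-u},\qquad
\sum_{u\ge1}\frac1{k_{j_u}}<\infty,\qquad 2^{k_j}=O(w_j).
\end{equation}
Until Section~\ref{s.param} we work with arbitrary admissible parameters.
Since $k_{j_u}$ is nondecreasing, the second condition gives
$k_{j_u}/u\to\infty$. The first and third give $\sum_jw_j^{-2}<\infty$,
and therefore
\begin{equation}\label{e.sumw}
\sum_je^{-w_j}<\infty.
\end{equation}

There is an absolute constant $d$ such that, whenever $n$ is a power of
two, some symmetric $n\times n$ matrix $R_n$ of nonnegative integers has
all row sums equal to $d$ and has norm at most $d/2$ on the vectors of sum
zero. This is the existence of bounded degree expanders, after adding
loops and taking a fixed power; see \cite{HLW}.

Let $V_0,V_1,\ldots$ be disjoint sets with $|V_j|=w_j$, and write
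$V_0=\{\rho\}$. Fix maps $\pi_j\colon V_{j+1}\to V_j$ under which every
point has $w_{j+1}/w_j$ preimages. For each ordered pair $(z,y)$ of
elements of $V_{j+1}$, place $R_{w_{j+1}}(z,y)$ edges between $\pi_j(z)$
and $y$. Let $E_j$ be the set of these $dw_{j+1}$ edges. This defines a
connected multigraph $H$, rooted at $\rho$, with degrees at most $3d$.

Let $x\in V_j$ and $y\in V_{j+1}$ be the endpoints of a uniformly chosen
edge of $E_j$. Each is uniform in its layer. If $y'$ is an independent
uniform element of $V_{j+1}$, then for all real functions $\phi$ on $V_j$
and $\psi$ on $V_{j+1}$,
\begin{equation}\label{e.exp}
\Ex(\phi(x)-\psi(y))^2\ge\tfrac12\Ex(\phi(x)-\psi(y'))^2
\ge\tfrac12\Var\phi.
\end{equation}
Indeed, $\Ex(\phi(x)-\psi(y'))^2=(\Ex\phi-\Ex\psi)^2+\Var\phi+\Var\psi$,
and replacing $y'$ by $y$ subtracts
$2\Cov(\phi(x),\psi(y))\le\sqrt{\Var\phi\,\Var\psi}
\le\frac12(\Var\phi+\Var\psi)$.

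Let $H'$ be obtained from $H$ by subdividing each $e\in E_j$ into a path
$e_0,e_1,\ldots,e_L$ of length $L=4^{k_j}$, where $e_0\in V_j$ and
$e_L\in V_{j+1}$. The vertices $e_0,\ldots,e_{L-1}$ are said to have level
$j$. A vertex of $G$ of level $j$ is a pair $(v,a)$, where $v$ is a vertex
of $H'$ of level $j$ and $a$ is a word of length $k_j$ over an alphabet of
eight letters. For $e\in E_j$ and $1\le i\le L$, we join $(e_{i-1},a)$ to
$(e_i,b)$ if
\[
a_p=b_p\qquad\mbox{for all $1\le p\le k_j$ with $p\not\equiv i \pmod{k_j}$.}
\]
Thus the steps along $e$ rewrite the letters in cyclic order, as in a
butterfly network. If $i=L$ and $k_{j+1}=k_j+1$, the extra letter of $b$
is unrestricted.

The part of $G$ above $e$ is the \textit{tube} of $e$, and the set of
vertices above a vertex $x$ of $H$ is the \textit{cloud} of $x$. The root
$o$ is any vertex in the cloud of $\rho$. The graph $G$ is connected,
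since crossing a tube allows every letter to be rewritten. A vertex
$(v,a)$ has $8$ or $64$ neighbors above each neighbor of $v$, and this
number does not depend on $a$. In particular, the degrees of $G$ are at
most $192d$.

\subsection{Proof}

Let $X'$ be the projection of the walk $X$ to $H'$. By the last
observation, $X'$ is the network random walk in which the conductance of
an edge is the number of edges of $G$ above it. Along $e\in E_j$ these
conductances equal $8^{k_j+1}$, except for the last one, which is
$8^{k_{j+1}+1}$. Hence the subdivided edge has effective conductance
$c_j\asymp2^{k_j}$. Given $X'$, the word carried by $X$ evolves as
follows: at each step the restricted letters are kept, and the others are
drawn afresh, independently and uniformly.

Let $Y$ be the walk on $H$ that takes a step each time $X'$ reaches a
vertex of $H$ different from the last one it visited. We regard the edges
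used as part of $Y$. Then $Y$ is the network walk on $H$ with conductance
$c_j$ on the edges of $E_j$. Its level $h=(h_n)_{n\ge0}$ is a birth and
death chain, in which the edge $\{j,j+1\}$ has resistance
\[
r_j=\frac1{c_j|E_j|}\asymp\frac1{2^{k_j}w_j}.
\]
Given $h$, each step of $Y$ uses a uniformly chosen edge from the current
vertex to the prescribed layer. Put $\eta_j=\sum_{i\ge j}r_i$. By
\eqref{e.adm},
\begin{equation}\label{e.eta}
\eta_j\asymp2^{-u}\qquad\mbox{for }j_u\le j\le j_{u+1}.
\end{equation}
In particular $\eta_0<\infty$, so $h$ is transient, and hence so is $G$.

Let $N_j$ be the number of times $h$ crosses $\{j,j+1\}$, in either
direction. We need a lower bound on $N_j$ in the spirit of
\cite[Theorem 4]{BH}, valid for all admissible parameters.

\begin{lemma}\label{crossings}
Almost surely, $N_j/|E_j|\to\infty$.
\end{lemma}

\begin{proof}
Run a linear Brownian motion from $\eta_0$ until it hits $0$. The indices
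of the points $\eta_j$ that it visits, with consecutive repetitions
removed, have the law of $h$, so we may realize $h$ in this way. Let
$\ell_j$ be the total local time at $\eta_{j+1}$, normalized as an
occupation density. By the first Ray--Knight theorem
\cite[Chapter XI]{RY}, the total local times at the points
$s\in[0,\eta_0]$ are jointly distributed as $|B_s|^2$, where $B$ is a
planar Brownian motion started at the origin.

For fixed $0<a<b$ and all $0<\eps<1/2$, we have the classical estimate
(compare \cite{Sp})
\begin{equation}\label{e.planar}
\Prob\Bigl(\min_{a\le s\le b}|B_s|\le\eps\Bigr)\le\frac C{\log(1/\eps)}.
\end{equation}
To see this, note that the expected time spent by $B$ within distance
$2\eps$ of the origin during $[a,b+1]$ is $O(\eps^2)$. Given the event in
\eqref{e.planar}, the strong Markov property shows that this expected time
is at least $\int_0^1\Prob(|B_s|\le\eps)\,ds\asymp\eps^2\log(1/\eps)$.

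Apply \eqref{e.planar} with $\eps^2=2^{u-k_{j_u}/2}$. By \eqref{e.eta},
Brownian scaling and $k_{j_u}/u\to\infty$, for large $u$ we get
\[
\Prob\bigl(\ell_j<2^{-k_{j_u}/2}\mbox{ for some $j$ in stage $u$}\bigr)
\le C/k_{j_u}.
\]
This is summable in $u$. Hence, almost surely, $\ell_j\ge2^{-k_j/2}$ for
all large $j$.

Now consider the excursions from $\eta_{j+1}$. Indexed by local time, they
form a Poisson process, in which upward excursions of height at least $y$
occur at rate $1/(2y)$ \cite[Chapter XII]{RY}. The variable $\ell_j$ is
the index of the first excursion that reaches $0$, so it is independent of
the upward excursions. Given $\ell_j$, the number $N'_j$ of excursions
that reach $\eta_j$ before the motion is stopped is therefore Poisson with
mean $\ell_j/(2r_j)$. Clearly $N_j\ge N'_j$. With
$\lambda_j=2^{-k_j/2}/(2r_j)\asymp2^{k_j/2}w_j$, the Chernoff bound gives
\[
\Prob\bigl(N'_j\le\lambda_j/2,\ \ell_j\ge2^{-k_j/2}\bigr)\le e^{-\lambda_j/8},
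\]
which is summable by \eqref{e.sumw}. So $N_j\ge\lambda_j/2$ for all large
$j$, almost surely, and $\lambda_j/|E_j|\to\infty$.
\end{proof}

We want to deduce that $Y$ crosses most edges of any large cutset, and
that these crossings are joined up in $\PATH$. Each of the two steps rests
on a short estimate, which we prove first.

\subsection{Interlude: Two estimates}

The first estimate is a version, for sets of edges, of the hitting
property of expander walks \cite{AKS}. Give every layer the uniform
probability measure, and let $(x,y)$ be the endpoints of a uniform edge
$e\in E_j$, as in \eqref{e.exp}. For $F\subset E_j$, define
$Q_F\colon L^2(V_{j+1})\to L^2(V_j)$ by
\[
\langle\phi,Q_F\psi\rangle=\Ex[\phi(x)\psi(y)1_{e\notin F}].
\]
This is the transition operator of an upward step, killed if it uses $F$.
Its adjoint is the corresponding operator for a downward step.

\begin{lemma}\label{norm}
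$\|Q_F\|\le1-|F|/(16|E_j|)$.
\end{lemma}

\begin{proof}
Put $p=|F|/|E_j|$. Since $Q_F$ has nonnegative entries, it is enough to
show that $\Delta:=1-\langle\phi,Q_F\psi\rangle\ge p/16$ for nonnegative
$\phi,\psi$ of norm one. We have
\[
2\Delta=\Ex\bigl[(\phi(x)-\psi(y))^21_{e\notin F}\bigr]
+\Ex\bigl[(\phi(x)^2+\psi(y)^2)1_{e\in F}\bigr].
\]
It follows that $\Ex[\phi(x)^21_{e\in F}]\le2\Delta$ and, by
nonnegativity, that $\Ex(\phi(x)-\psi(y))^2\le2\Delta$. By \eqref{e.exp},
$\Var\phi\le4\Delta$. Let $\mu=\Ex\phi$, so that $\mu^2+\Var\phi=1$ and
$\mu^2\le2\phi^2+2(\phi-\mu)^2$. Then
\[
p\le p\mu^2+\Var\phi\le2\Ex[\phi(x)^21_{e\in F}]+3\Var\phi\le16\Delta.
\qedhere
\]
\end{proof}

For the second estimate, a \textit{block} is a list of independent uniform
samples from a set of size $K$, whose length is an independent geometric
variable on $\{1,2,\ldots\}$ with mean $1/q$.

\begin{lemma}\label{blocks}
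In a finite or infinite sequence of independent blocks, the probability
that some block other than the first has no value in common with any
earlier block is at most $q^2K(1+\log K)$.
\end{lemma}

\begin{proof}
We may assume that the sequence is infinite. It is then obtained from
independent uniform samples $U_1,U_2,\ldots$ by cutting after each term
independently with probability $q$. Let $Z_t=|\{U_1,\ldots,U_t\}|$. Given
$Z_t=s$, the probability that there is a cut after $U_t$ and that the next
block avoids $\{U_1,\ldots,U_t\}$ is
\[
q\sum_{l\ge1}q(1-q)^{l-1}(1-s/K)^l\le q^2\,\frac{K-s}s.
\]
This vanishes for $s=K$. For $1\le s<K$, the expected number of $t$ with
$Z_t=s$ is $K/(K-s)$. Summing over $t$ and $s$ gives the bound
$q^2K\sum_{s<K}1/s$.
\end{proof}

\subsection{Proof, continued}

\begin{lemma}\label{avoid}
For every finite set $F$ of edges of $H$,
\[
\Prob(Y\mbox{ crosses no edge of }F\mid h)\le
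\exp\Bigl(-\sum_j\frac{N_j}{16|E_j|}\,|F\cap E_j|\Bigr).
\]
\end{lemma}

\begin{proof}
Given $h$, the probability that the first $n$ steps avoid $F$ is
$(Q_1\cdots Q_n1)(\rho)$. Here $Q_i$ is $Q_{F\cap E_j}$ if the $i$th step
of $h$ goes from $j$ to $j+1$, and is its adjoint if that step goes from
$j+1$ to $j$. Since $V_0=\{\rho\}$ and the constant function $1$ has norm
one, this probability is at most $\prod_{i\le n}\|Q_i\|$. Apply
Lemma~\ref{norm} and let $n\to\infty$.
\end{proof}

Each visit of $Y$ to a vertex $x$ corresponds to a time interval for $X$,
which we call a \textit{sojourn} at $x$. It begins when $X$ arrives in the
cloud of $x$ and ends when $X$ first reaches another cloud. Let $\Gamma_x$
be the subgraph of $\PATH$ traced during all the sojourns at $x$. It
contains every vertex of $\PATH$ in the cloud of $x$, and its edges lie in
the tubes of edges incident to $x$.

\begin{lemma}\label{good}
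The vertices of $H$ can be labeled good or bad, as a function of $X$, so
that the following hold.
\begin{enumerate}
\item[(i)] If $x$ is good and is visited by $Y$, then $\Gamma_x$ is
connected.
\item[(ii)] Given $Y$, the labels are independent, and each vertex of
$V_j$ is bad with probability at most $\theta_j$, where $(\theta_j)$ is a
deterministic sequence tending to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the trajectory of $X'$ into consecutive \textit{trials}. A trial
that begins at $x\in V_j$ runs until $X'$ is at distance $k_j$ from $x$ in
$H'$, and then until $X'$ is next at a vertex of $H$, which may be $x$
itself. Since $4^k>k+1$ for $k\ge1$, every subdivided edge at $x$ has
length $L>k_j$. Also $L\ge4^{k_j-1}$.

Let $q_x$ be the probability that the trial ends at a vertex other than
$x$. The edges along a subdivided edge all have the same resistance,
except that one of them may have less. So the gambler's ruin formula
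bounds the probability of reaching the far end, from distance $k_j$, by
$k_j/(L-1)$. Thus
\begin{equation}\label{e.q}
q_x\le8k_j4^{-k_j}.
\end{equation}
The outcomes of the trials form a Markov chain that stays at $x$ with
probability $1-q_x$ and whose jumps are the steps of $Y$. Therefore, given
$Y$, the numbers of trials in the different sojourns are independent, and
for a sojourn at $x$ this number is geometric with mean $1/q_x$.

In every trial, $X'$ crosses at least $k$ consecutive edges of some
subdivided edge, where $k$ is the length of the words in the interior of
its tube. These steps redraw each of the positions $1,\ldots,k$, and no
other position is present in the interior of that tube. So every letter of
the word held at the end of a trial was drawn during that trial. It
follows that, given $X'$, the words held at the ends of the trials are
independent and uniform.

Declare $\rho$ bad and set $\theta_0=1$. For a sojourn at $x\in V_j$ with
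$j\ge1$, list the words held at the beginnings of its trials. Each of them
is the word held at the end of the preceding trial. By the last two
paragraphs, given $Y$, all these lists are independent, and those
belonging to $x$ are blocks with $K=8^{k_j}$ and $q=q_x$. Declare $x$ bad
if one of its blocks, other than the first, shares no word with its
earlier blocks. If $x$ is good, then every sojourn at $x$ after the first
shares a vertex of $G$ with an earlier one, which gives (i). By
Lemma~\ref{blocks} and \eqref{e.q}, (ii) holds with
\[
\theta_j=64k_j^2\,2^{-k_j}(1+k_j\log8).\qedhere
\]
\end{proof}

Call an edge of $H$ \textit{open} if $Y$ crosses it and both its endpoints
are good, and \textit{closed} otherwise. For a rooted set $A$ of $H$,
define
\[
J=\max\{j:|A\cap V_j|>w_j/2\},\qquad
A^+=A\cap\bigcup_{j\ge J}V_j,\qquad m=|A^+|.
\]
The level $J$ exists because $V_0\subset A$. Note that
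\begin{equation}\label{e.Jm}
w_J<2m\qquad\mbox{and}\qquad|A|\le W_J+m.
\end{equation}
The next lemma is a Peierls argument, of the kind used for the rooted
isoperimetry of percolation clusters in \cite{CP,Pete}.

\begin{lemma}\label{peierls}
Almost surely, for all but finitely many rooted sets $A$ of $H$, at least
$m/8$ edges of $\partial A$ are open.
\end{lemma}

\begin{proof}
Let $\Pi=\partial A\cap\bigcup_{j\ge J}E_j$. This set is determined by $J$
and $A^+$. Write $\alpha_j=|A\cap V_j|/w_j$. For $j\ge J$ we have
$\alpha_{j+1}\le1/2$, so \eqref{e.exp}, applied to the indicator of $A$,
gives
\[
|\partial A\cap E_j|\ge\tfrac12|E_j|\,\alpha_j(1-\alpha_{j+1})
\ge\tfrac14|A\cap V_j|.
\]
Hence $m/4\le|\Pi|\le3dm$.

Given $J$ and $m$, there are at most $2^{(3d+2)m}$ possibilities for
$A^+$. Indeed, there are at most $2^{w_J}\le2^{2m}$ choices of
$A\cap V_J$. Since $A$ is a rooted set, every vertex of $A^+$ is joined to
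$A\cap V_J$ by a path within $A^+$. So $A^+$ can be recovered by a search
from $A\cap V_J$, in which each of its $m$ vertices reports which of its
at most $3d$ neighbors lie in $A^+$.

Choose $\eps>0$ with $2^{6d+2}\eps^{1/16}\le e^{-2}$, and condition on
$h$. By Lemmas \ref{crossings} and \ref{good}, for almost every $h$ there
is $j_*=j_*(h)$ such that
\[
\exp\Bigl(-\frac{N_j}{16|E_j|}\Bigr)\le\frac\eps2\quad\mbox{and}\quad
\theta_j\le\Bigl(\frac\eps4\Bigr)^{3d}\qquad\mbox{for all }j\ge j_*.
\]
We claim that for every finite $F\subset\bigcup_{j\ge j_*}E_j$,
\begin{equation}\label{e.closed}
\Prob(\mbox{all edges of $F$ are closed}\mid h)\le\eps^{|F|}.
\end{equation}
On this event $F$ can be split into a set $F_1$ of uncrossed edges and a
set $F_2$ of edges with a bad endpoint. Fix one of the $2^{|F|}$
splittings. There are $2^{|F_2|}$ ways to select an endpoint of each edge
of $F_2$, and each selection contains at least $|F_2|/(3d)$ distinct
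vertices. By Lemma~\ref{good}, given $Y$, the condition on $F_2$ has
probability at most $(\eps/2)^{|F_2|}$. The condition on $F_1$ is
determined by $Y$, and by Lemma~\ref{avoid} it has probability at most
$(\eps/2)^{|F_1|}$ given $h$. This proves \eqref{e.closed}.

Let $\mathcal B_{J,m}$ be the event that some rooted set with the given
values of $J$ and $m$ has fewer than $m/8$ open boundary edges. Suppose
that $m\ge m_*:=16\sum_{j<j_*}|E_j|$. For such a set, $\Pi$ contains at
least $m/4-m/8-m/16=m/16$ closed edges of $\bigcup_{j\ge j_*}E_j$. A union
bound over $A^+$ and over the subsets of $\Pi$ gives
\[
\Prob(\mathcal B_{J,m}\mid h)\le2^{(3d+2)m}\,2^{3dm}\,\eps^{m/16}\le e^{-2m}.
\]
Only pairs with $m>w_J/2$ can occur, and only finitely many of them have
$m<m_*$. By \eqref{e.sumw},
\[
\sum_J\sum_{m>w_J/2}e^{-2m}\le2\sum_Je^{-w_J}<\infty.
\]
So almost surely only finitely many of the events $\mathcal B_{J,m}$ hold.
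By \eqref{e.Jm}, each pair $(J,m)$ arises from finitely many rooted sets.
\end{proof}

We now return to $G$. For a rooted set $S$ of $\PATH$, let $A$ be the set
of vertices of $H$ whose clouds meet $S$. This is a rooted set of $H$.
Define $J$ and $m$ from $A$ as above, and let $I\ge J$ be the highest
level of a vertex of $A$. Every vertex of $S$ lies in the cloud of a
vertex of $A$, or in the interior of the tube of an edge incident to $A$.
Each such cloud or interior has at most $32^{k_I}$ vertices. Therefore
\begin{equation}\label{e.size}
I<|A|\le|S|\le4d\cdot32^{k_I}|A|.
\end{equation}
In particular, each $A$ arises from finitely many $S$, and $I\to\infty$ as
$|S|\to\infty$.

\begin{corollary}\label{boundary}
Almost surely, all but finitely many rooted sets $S$ of $\PATH$ satisfy
$|\partial S|\ge m/(48d)$.
\end{corollary}

\begin{proof}
Let $e$ be an open edge joining $x\in A$ to $y\notin A$. The graph
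$\Gamma_x$ is connected and meets $S$. Since $Y$ crosses $e$ in at least
one direction, $\PATH$ contains a path in the tube of $e$ joining the
clouds of $x$ and $y$. Its end in the cloud of $x$ belongs to $\Gamma_x$,
and its other end is not in $S$. Hence $\partial S$ contains an edge in
the tube of some edge incident to $x$.

By Lemma~\ref{peierls}, for all but finitely many $S$ this applies to at
least $m/(24d)$ vertices $x$. An edge of $G$ lies in only one tube, so it
is obtained from at most two of these vertices.
\end{proof}

\subsection{Choice of parameters}\label{s.param}

Let $f$ be as in Theorem~\ref{main}, and assume \eqref{e.div}. We first
make room for the factor $4d\cdot32^{k_I}$ in \eqref{e.size}.

\begin{lemma}\label{room}
There is a positive nondecreasing function $g$ such that $g(n)\le n/8$ for
all $n$, $\sum_ng(n)^{-2}=\infty$, and $f(Mn)/g(n)\to0$ for every positive
integer $M$.
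\end{lemma}

\begin{proof}
By monotonicity, $\sum_nf(in)^{-2}=\infty$ for every $i\ge1$. Using also
$f(n)=o(n)$, choose $1=\nu_1<\nu_2<\cdots$ so that for every $i\ge1$,
\[
\sum_{\nu_i\le n<\nu_{i+1}}\bigl(i\,f(in)\bigr)^{-2}\ge1,\qquad
(i+1)f((i+1)n)\le n\quad\mbox{for all }n\ge\nu_{i+1}.
\]
Put $g(n)=\delta\,i\,f(in)$ for $\nu_i\le n<\nu_{i+1}$, with $\delta>0$
small enough that $g(n)\le n/8$ for all $n$.
\end{proof}

Let $M_u=4d\cdot32^{(u+1)^2}$, and choose integers $n_u$ such that
\begin{equation}\label{e.nu}
f(M_un)\le g(n)/u\qquad\mbox{for all }n\ge n_u.
\end{equation}
We construct the stages one at a time, in such a way that $k_{j_u}=u^2$.
Suppose that the sequences are defined up to level $j_u$, and let
$s_u=\max\{2u+1,n_{u+1}\}$. For $j=j_u,j_u+1,\ldots$ put
\[
k_{j+1}=\min\{k_j+1,(u+1)^2\},\qquad
w_{j+1}=\begin{cases}
2w_j&\mbox{if $j<j_u+s_u$ or $w_j<g(4W_j)$,}\\
w_j&\mbox{otherwise.}
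\end{cases}
\]
Stop at the first level $j_{u+1}\ge j_u+s_u$ for which
\begin{equation}\label{e.stop}
\sum_{j_u\le j<j_{u+1}}\frac1{2^{k_j}w_j}\ge2^{-u}.
\end{equation}

Such a level exists. Otherwise, by induction,
$w_{j+1}\le\max\{w_{j_u+s_u},2g(4W_j)\}\le Cg(4W_j)$ for all
$j\ge j_u+s_u$, and so
\[
\frac1{w_{j+1}}\ge\frac{w_{j+1}}{C^2g(4W_j)^2}
\ge\frac1{C^2}\sum_{W_j\le n<W_{j+1}}\frac1{g(4n)^2}.
\]
Then $\sum_j1/w_j=\infty$ while $k_j$ stays bounded, so \eqref{e.stop}
would eventually hold.

The parameters are admissible. The first $s_u$ terms in \eqref{e.stop} add
up to at most $2\cdot2^{-u^2}$, and no term exceeds $2^{-u^2}$. So the sum
lies between $2^{-u}$ and $2\cdot2^{-u}$. Since $s_u\ge2u+1$, we have
$k_{j_{u+1}}=(u+1)^2$, and $w_j$ doubles whenever $k_j$ increases. Thus
$\sum_u1/k_{j_u}<\infty$ and $2^{k_j}\le2w_j$.

Next we claim that
\begin{equation}\label{e.width}
w_j\ge g(2W_j)\qquad\mbox{for all }j.
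\end{equation}
Let $i\le j$ be the last level with $w_i\ge g(4W_i)$. It exists because
$g(4)\le1=w_0$. If $W_j\le2W_i$, then $w_j\ge w_i\ge g(2W_j)$. Suppose
instead that $W_j>2W_i$. We have $w_{l+1}=2w_l$ for $i<l<j$, so
$W_j/2<W_j-W_i\le2w_j$. Hence $w_j>W_j/4\ge g(2W_j)$, and the claim
follows.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be built from these parameters. Let $S$ be a rooted set of $\PATH$
for which $I$ lies in a stage $u\ge2$. By \eqref{e.size},
$|A|>j_u\ge n_u$ and $|S|\le M_u|A|$. Using \eqref{e.nu}, \eqref{e.Jm} and
\eqref{e.width}, we get
\[
u\,f(|S|)\le g(|A|)\le\max\{g(2W_J),g(2m)\}\le\max\{w_J,m\}\le2m.
\]
By Corollary~\ref{boundary}, almost surely all but finitely many rooted
sets satisfy
\[
\frac{|\partial S|}{f(|S|)}\ge\frac u{96d},
\]
and $u\to\infty$ as $|S|\to\infty$. The finitely many exceptions have
nonempty boundary, because $\PATH$ is infinite and connected. So the
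rooted $f$-isoperimetric inequality holds as well.
\end{proof}

\section{Proof of Theorem \ref{green}}\label{s.green}

We use the same construction, but now the walk must pass through the
stages quickly. Let $T_u=\Phi^{-1}(2^{-u/4})$ for $u\ge1$, so that $T_u$
increases to infinity. The interval $[2^{-u/4},2^{-(u-1)/4}]$ contributes
at least $\frac{\log2}4(1\vee\log T_u)^{-1}$ to $\mathcal I(\Phi)$. Hence
the nondecreasing sequence
\[
b_0=1,\qquad
b_u=\max\bigl\{1,\min\{u^2,\lfloor\tfrac14\log_2T_u\rfloor\}\bigr\}
\]
satisfies $\sum_u1/b_u<\infty$. Also $2^{4b_u}\le T_u$ for large $u$.

Choose positive numbers $\omega_u\to\infty$ with
$\sum_{u\ge1}\omega_u/b_{u-1}<\infty$, and put
$\kappa_u=\max_{1\le i\le u}\lceil b_{i-1}/\omega_i\rceil$. Then
$\kappa_u$ is nondecreasing, and
\[
\sum_u1/\kappa_u<\infty,\qquad\kappa_u/b_{u-1}\to0.
\]
By monotonicity and summability, $b_u/u$ and $\kappa_u/u$ tend to
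infinity. Let stage $u$ consist of
$b_u+\kappa_u+\lceil2^{b_u+\kappa_u-u}\rceil$ levels, and for $j$ in stage
$u$ put
\[
w_{j+1}=\min\{2w_j,2^{b_u}\},\qquad k_{j+1}=\min\{k_j+1,\kappa_u\}.
\]

We check \eqref{e.adm}, for which it is enough to consider large $u$. The
first $b_u+\kappa_u=O(u^2)$ levels of stage $u$ contribute
$O(u^22^{-b_{u-1}})=O(2^{-u})$ to the first sum. On the remaining levels
$w_j=2^{b_u}$ and $k_j=\kappa_u$, so they contribute $2^{-u}$. The second
condition holds because $k_{j_u}=\kappa_{u-1}$. The third holds because
$2^{k_j}\le2^{\kappa_u}\le2^{b_{u-1}}\le w_j$ in stage $u$. Let $G$ be the
resulting graph. Since both sequences are nondecreasing,
\begin{equation}\label{e.vol}
W_j\le2^{k_j}w_j^2\sum_{i\le j}\frac1{2^{k_i}w_i}\le C\,2^{k_j}w_j^2.
\end{equation}

We first prove the isoperimetric statement. Let $S$ be a rooted set of
$\PATH$ for which $I$ lies in a large stage $u$. By \eqref{e.size},
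\eqref{e.Jm} and \eqref{e.vol},
\[
|S|\le4d\cdot32^{\kappa_u}(W_J+m)\le C\,64^{\kappa_u}m^2.
\]
On the other hand $|S|>j_u\ge2^{b_{u-1}}$, because stage $u-1$ has at
least that many levels. As $\kappa_u/b_{u-1}\to0$, it follows that
$64^{\kappa_u}=|S|^{o(1)}$, and hence $m\ge|S|^{1/2-o(1)}$.
Corollary~\ref{boundary} now gives the rooted $n^\alpha$-isoperimetric
inequality for every $\alpha<1/2$.

It remains to bound the Green function along the walk. Let $G_u$ be the
set of vertices of $G$ whose levels lie in stages $1,\ldots,u$. By
\eqref{e.vol}, for large $u$,
\[
|G_u|\le4d\cdot32^{\kappa_u}W_{j_{u+1}}\le C\,64^{\kappa_u}4^{b_u}\le2^{3b_u}.
\]
Reversibility and bounded degree give $\Gr(o,z)\le C\Gr(z,o)\le C\Gr(o,o)$
for all $z$. So the expected total time spent in $G_u$ is $O(2^{3b_u})$.
By Markov's inequality and the Borel--Cantelli lemma, almost surely this
time is less than $2^{4b_u}\le T_u$ for all large $u$. In particular, the
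walk has left $G_u$ at least once by time $T_u$.

From a vertex of level $j$, the probability of ever reaching a cloud of
level $i\le j$ is at most $\eta_j/\eta_i$. By \eqref{e.eta}, this has two
consequences. First, $\Gr(z,o)\le C2^{-u}$ when the level of $z$ lies in
stage $u$. Second, after the walk first leaves $G_u$, the probability that
it ever returns to a stage below $\lceil u/2\rceil$ is at most
$C2^{-u/2}$, which is summable. So, almost surely, for all large $u$ and
all $n\ge T_u$ we have $\Gr(X_n,o)\le C2^{-u/2}$. For $T_u\le n<T_{u+1}$
we also have $\Phi(n)\ge2^{-(u+1)/4}$. Therefore
$\Gr(X_n,o)/\Phi(n)\to0$.\qed

\section{Proof of Theorem \ref{pendant}}\label{s.pendant}

Let $G$ be transient with degrees at most $D$, and fix $r\ge1$. We first
show that the walk passes next to infinitely many balls that it never
enters. A similar observation about unvisited vertices is made in
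\cite[Section 1.1]{BH}. We then use a finite energy argument to insert
detours into these balls.

\begin{lemma}\label{vacant}
Almost surely, infinitely many vertices of $G$ are at distance exactly $r$
from $\PATH$.
\end{lemma}

\begin{proof}
Let $v(x)=\Gr(x,o)$. The expectation of $v(X_n)$ is the expected number of
visits to $o$ from time $n$ on, which tends to $0$. So $\inf_nv(X_n)=0$
almost surely. By the strong Markov property and reversibility,
\[
\Prob(\dist(x,\PATH)\le r)\le D^r\,\Prob(x\in\PATH)\le D^r\Gr(o,x)
\le D^{r+1}v(x).
\]
Thus any fixed set $U$ with $\inf_Uv=0$ almost surely contains a vertex at
distance more than $r$ from $\PATH$. Almost surely, this holds
simultaneously for the countably many such sets $U$ that are components of
$G\setminus F$ for some finite set of vertices $F$.

Suppose that the set $F$ of vertices at distance exactly $r$ from $\PATH$
is finite. Let $U$ be the component of $G\setminus F$ that contains
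$\PATH$. Then $\inf_Uv=0$, yet every vertex of $U$ is at distance less
than $r$ from $\PATH$. We have just seen that this has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pendant}]
Call a time $t\ge r$ a \textit{tip} if $X_{t-i}=X_{t+i}$ for $0\le i\le r$,
the vertices $X_t,\ldots,X_{t+r}$ are distinct, and none of
$X_t,\ldots,X_{t+r-1}$ is visited at a time outside $[t-r,t+r]$. In that
case $\{X_t,\ldots,X_{t+r-1}\}$ is a connected set of size $r$ with a
single boundary edge in $\PATH$. Different tips give different vertices
$X_t$. So it is enough to show that for every $N$, the event
$\mathcal E_N$ that there are at most $N$ tips has probability zero.

Fix a vertex $x$, and fix a geodesic to $x$ from each vertex at distance
$r$ from it. Consider a trajectory in $\mathcal E_N$ with
$\dist(x,\PATH)=r$, and let $s$ be the first time it is at distance $r$
from $x$. At time $s$, insert $2r$ steps that follow the chosen geodesic
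to $x$ and back. In the new trajectory, $s+r$ is a tip, and the position
at that time is $x$. Any tip $t$ of the new trajectory for which
$[t-r,t+r]$ is disjoint from $[s,s+2r]$ comes from a tip of the old one.
So the new trajectory lies in $\mathcal E_{N'}$, where $N'=N+4r+1$.

For each possible initial segment $(X_0,\ldots,X_s)$, the Markov property
shows that the insertion multiplies probabilities by at least $D^{-2r}$.
The insertion changes neither $s$ nor this segment, so different segments
have disjoint images. Hence
\[
D^{-2r}\,\Prob\bigl(\mathcal E_N,\ \dist(x,\PATH)=r\bigr)\le
\Prob\bigl(\mathcal E_{N'},\ X_t=x\mbox{ for some tip }t\bigr).
\]
Sum over $x$. The right side sums to at most $N'$. By Lemma~\ref{vacant},
the left side sums to infinity unless $\Prob(\mathcal E_N)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
Ajtai, M., Koml\'os, J. and Szemer\'edi, E. (1987).
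Deterministic simulation in LOGSPACE.
In \textit{Proc.\ 19th ACM Symposium on Theory of Computing} 132--140.

\bibitem{BGL}
Benjamini, I., Gurel-Gurevich, O. and Lyons, R. (2007).
Recurrence of random walk traces.
\textit{Ann.\ Probab.} \textbf{35} 732--738.

\bibitem{BGS}
Benjamini, I., Gurel-Gurevich, O. and Schramm, O. (2011).
Cutpoints and resistance of random walk paths.
\textit{Ann.\ Probab.} \textbf{39} 1122--1136.

\bibitem{BH}
Benjamini, I. and Hermon, J. (2020).
Recurrence of Markov chain traces.
\textit{Ann.\ Inst.\ H. Poincar\'e Probab.\ Statist.} \textbf{56}.
arXiv:1711.03479.

\bibitem{CP}
Chen, D. and Peres, Y. (2004).
Anchored expansion, percolation and speed. With an appendix by G.~Pete.
\textit{Ann.\ Probab.} \textbf{32} 2978--2995.

\bibitem{CFR}
Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P. (2010).
On the number of cutpoints of the transient nearest neighbor random walk
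on the line.
\textit{J. Theoret.\ Probab.} \textbf{23} 624--638.

\bibitem{HH}
Halberstam, N. and Hutchcroft, T. (2023).
Most transient random walks have infinitely many cut times.
\textit{Ann.\ Probab.} \textbf{51}. arXiv:2203.01540.

\bibitem{HLW}
Hoory, S., Linial, N. and Wigderson, A. (2006).
Expander graphs and their applications.
\textit{Bull.\ Amer.\ Math.\ Soc.} \textbf{43} 439--561.

\bibitem{JLP}
James, N., Lyons, R. and Peres, Y. (2008).
A transient Markov chain with finitely many cutpoints.
In \textit{Probability and Statistics: Essays in Honor of David A.
Freedman} 24--29. IMS. arXiv:0706.2013.

\bibitem{Pete}
Pete, G. (2008).
A note on percolation on $\ZZ^d$: isoperimetric profile via exponential
cluster repulsion.
\textit{Electron.\ Commun.\ Probab.} \textbf{13} 377--392.

\bibitem{RY}
Revuz, D. and Yor, M. (1999).
\textit{Continuous Martingales and Brownian Motion}, 3rd ed. Springer,
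Berlin.

\bibitem{Sp}
Spitzer, F. (1958).
Some theorems concerning 2-dimensional Brownian motion.
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{87} 187--197.

\bibitem{T}
Thomassen, C. (1992).
Isoperimetric inequalities and transient random walks on graphs.
\textit{Ann.\ Probab.} \textbf{20} 1592--1600.

\end{thebibliography}

\end{document}
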